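\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ges}{\hat{\gamma}_n}
\newcommand{\geo}{\hat{\gamma}_n^{\circ}}
\newcommand{\aes}{\hat{\alpha}_n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\TOD}{\overset{d}{\to}}

\title{Exact Rates and Limit Laws of Gaussian Quasi-Likelihood Estimators\\ for Nonsynchronously Observed L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

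\begin{document}
\maketitle

\noindent{\bf Abstract.}
We consider Gaussian quasi-likelihood estimation for a multidimensional L\'evy process whose components are observed nonsynchronously, at high frequency, on a growing interval $[0,T]$. Ogihara and Uehara proved asymptotic normality at the rate $\sqrt T$ in dimension two, assuming moments of all orders and restricting the short observation intervals. We assume only a finite variance and allow arbitrarily short intervals. For models that contain an overall scale, we find the exact rate of the covariance estimator, and necessary and sufficient conditions for consistency, for $\sqrt T$-consistency and for asymptotic normality. Under stationary ergodic sampling, the rate is $\sqrt T$ if and only if the process has a fourth moment and the reciprocal gaps have finite means. Under Poisson sampling the estimator is asymptotically normal at the rate $\sqrt{T/\log T}$. More clustered renewal sampling leads to stable limits at polynomially slower rates.

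\section{Introduction}

Let $Z$ be a centered $d$-dimensional L\'evy process on a probability space $(\Omega,\mathcal F,P)$, and consider
\begin{equation}\label{model}
X_t=A(\alpha_0)t+Z_t,\qquad E[Z_1Z_1^\top]=\Sigma(\gamma_0).
\end{equation}
The functions $A$ and $\Sigma$ are known. The parameters $\alpha_0\in\Theta_\alpha\subset\R^{p_\alpha}$ and $\gamma_0\in\Theta_\gamma\subset\R^{p_\gamma}$, and the L\'evy measure $\mu$ of $Z$, are unknown. Each component of $X$ is recorded at its own times in $[0,T_n]$, where $T_n\to\infty$. We ask how the Gaussian quasi-likelihood estimator depends on these times.

For nonsynchronously observed diffusions, Hayashi and Yoshida \cite{HY} constructed a consistent covariation estimator, and Bibinger and Vetter \cite{BV} obtained its limit law on a fixed interval in the presence of jumps. A quasi-likelihood for such data was introduced by Ogihara and Yoshida \cite{OY} and carried over to a growing horizon by Ogihara \cite{O}. For L\'evy driven equations observed on a regular grid, Gaussian quasi-likelihood estimators converge at the rate $\sqrt{T_n}$; see Masuda \cite{Ma} and Masuda and Uehara \cite{MU}.

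The closest work is that of Ogihara and Uehara \cite{OU}. They treat \eqref{model} with $d=2$ and a pure-jump process $Z$, with about $n$ observations and $T_n=nh_n$, and prove asymptotic normality at the rate $\sqrt{T_n}$. They assume moments of all orders, the conditions $nh_n^2\to0$ and $n^{1-1/m}h_n\to\infty$ for some $m$, a lower bound on the shortest interval, and the convergence of several functionals of the sampling scheme. Their renewal example has gaps bounded away from zero and infinity. They point out that Poisson sampling violates their sufficient conditions, because the reciprocal of an exponential variable has infinite mean. This leaves open which restrictions are necessary, and what the estimator does without them.

We answer these questions in every dimension. The general results need only a finite variance. Their converse parts concern models in which the overall scale of $\Sigma$ is unknown.
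\begin{itemize}
\item The error of the estimator of $\gamma$ has exact order $\ep_n$, where $\ep_n$ is given by one scalar equation involving $\mu$ and the interval lengths (Theorem~\ref{rate}). This gives necessary and sufficient conditions for consistency and for $\sqrt{T_n}$-consistency.
\item The estimator is asymptotically normal if and only if an explicit Lindeberg condition holds (Theorem~\ref{normal}). We also recover the theorem of \cite{OU} with four moments and with $nh_n^3\to0$, which is sharp for their estimator (Corollary~\ref{contain}). Centering the increments removes this last condition.
\item Under stationary ergodic sampling, the rate $\sqrt{T_n}$ holds exactly when $E|Z_1|^4<\infty$ and the reciprocal gaps are integrable. No mixing rate is needed (Theorem~\ref{erg}).
\item The conclusion of \cite{OU} does not extend to Poisson sampling. There the rate is $\sqrt{T_n/\log T_n}$, with a normal limit. For gamma gaps of shape $\rho<1$, the rate is $T_n^{\rho/(1+\rho)}$ and the limit is $(1+\rho)$-stable (Theorem~\ref{ren}).
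\end{itemize}
As in \cite{OU}, the coefficients do not depend on the state, the times are independent of $Z$, and the components are observed at comparable frequencies. We do not treat other cases.

The splitting of the score by It\^o's formula follows \cite{OU}, and the use of Sobolev's inequality for uniform bounds is familiar from \cite{OY,O}. The equation for $\ep_n$ has the form that Marcus and Rosi\'nski \cite{MR} used for the $L^1$ norm of an infinitely divisible vector. Slow rates and stable limits of Gaussian quasi-likelihood estimators are known for GARCH models with heavy-tailed innovations \cite{HaYa,MS}. Here they are caused by the sampling times, and they occur even when the jumps are bounded.

Section~\ref{main} defines the estimators and states the results for general sampling schemes. Section~\ref{random} treats random schemes. The proofs are in Section~\ref{proofs}, and elementary properties of $\ep_n$ are collected in the appendix.

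\section{Main results}\label{main}

We write $|\cdot|$ for the Euclidean norm of a vector or a matrix and for the length of an interval, and $\|\cdot\|$ for the operator norm. The index $n$ is often omitted, so that $T=T_n$. We set $A_0=A(\alpha_0)$, $\Sigma_0=\Sigma(\gamma_0)$, $\dot A=\p_\alpha A(\alpha_0)$ and $\dot\Sigma_j=\p_{\gamma_j}\Sigma(\gamma_0)$.

Component $l$ is observed at times $0=t_0^l<\dots<t^l_{M_l}=\tau_l\le T$. In this section the times are deterministic. Random times independent of $Z$ are covered by conditioning, and by passing to subsequences if the assumptions hold only in probability. List the intervals $(t^l_{k-1},t^l_k]$ of all components as $I_1,\dots,I_M$, where $M=\sum_lM_l$. Let $\psi(i)$ be the component to which $I_i$ belongs, and let $\Delta_iX$ be the increment of $X^{\psi(i)}$ over $I_i$. Put
\[
\bar h=\frac TM,\qquad M_{lm}=\sum_{\psi(i)=l,\ \psi(k)=m}\frac{|I_i\cap I_k|^2}{|I_i||I_k|},
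\]
so that $M_{ll}=M_l$.

Define the $M\times d$ matrix $\chi(t)$ by $[\chi(t)]_{il}=|I_i|^{-1/2}1\{\psi(i)=l,\ t\in I_i\}$. For a symmetric $d\times d$ matrix $B$, let
\[
S(B)=\int_0^T\chi(t)B\chi(t)^\top dt=\bigg(B_{\psi(i)\psi(k)}\frac{|I_i\cap I_k|}{\sqrt{|I_i||I_k|}}\bigg)_{i,k},\qquad D=\int_0^T\chi(t)\,dt.
\]
The vector $\tilde X=(|I_i|^{-1/2}\Delta_iX)_i$ has mean $DA_0$ and covariance $S_0=S(\Sigma_0)$. The quasi-log-likelihood is
\[
\HH_n(a,\Sigma)=-\tfrac12(\tilde X-Da)^\top S(\Sigma)^{-1}(\tilde X-Da)-\tfrac12\log\det S(\Sigma).
\]
With $\bar A_n=(X^l_{\tau_l}/\tau_l)_l$, we take measurable maximizers
\[
\ges\in\operatorname*{argmax}_{\bar\Theta_\gamma}\HH_n(\bar A_n,\Sigma(\gamma)),\quad
\geo\in\operatorname*{argmax}_{\bar\Theta_\gamma}\HH_n(0,\Sigma(\gamma)),\quad
\aes\in\operatorname*{argmax}_{\bar\Theta_\alpha}\HH_n(A(\alpha),\Sigma(\ges)).
\]
Here $\geo$ is the estimator of \cite{OU}, and $\ges$ is the same estimator applied to centered increments. We state the results for $\ges$ and transfer them to $\geo$ in Theorem~\ref{expansion}.

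\begin{description}
\item[Assumption (H1).] $E|Z_1|^2<\infty$, and $\int z_l^2\mu(dz)>0$ for every $l$. A Brownian part is allowed.
\item[Assumption (H2).] The sets $\Theta_\alpha,\Theta_\gamma$ are bounded and open. The functions $A,\Sigma$ are continuous on their closures and $C^2$ near $\alpha_0,\gamma_0$. On the closures, $\Sigma(\gamma)$ is positive definite and, for some $c>0$,
\[
|\Sigma(\gamma)-\Sigma_0|\ge c|\gamma-\gamma_0|,\qquad |A(\alpha)-A_0|\ge c|\alpha-\alpha_0|.
\]
\item[Assumption (H3).] $T\to\infty$, $\bar h\to0$, $\min_l\tau_l/T\to1$, and $\liminf_nM_{lm}/M>0$ for all $l,m$.
\end{description}
The last condition corresponds to the positivity of the constants $a_0^1,a_0^2,a_1^1$ in \cite{OU}. For lower bounds and converses we add the following assumption.
\begin{description}
\item[Assumption (S).] $\Sigma_0$ belongs to the linear span of $\dot\Sigma_1,\dots,\dot\Sigma_{p_\gamma}$.
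\end{description}
It holds if $\Sigma$ is unrestricted, or if the model contains an unknown common scale factor. Section~\ref{random} shows that it cannot be omitted from Theorem~\ref{rate}(ii).

Let $g_l(y)=\int z_l^2\,(1\wedge z_l^2/y)\,\mu(dz)$, which is continuous and nonincreasing in $y>0$. Define $b_n>0$ and $\ep_n$ by
\begin{equation}\label{bn}
b_n=\sum_{i=1}^Mg_{\psi(i)}(b_n|I_i|),\qquad \ep_n=\frac{b_n}{M}.
\end{equation}
By Lemma~\ref{eps}, $\ep_n$ is bounded and $\liminf_n\sqrt T\ep_n>0$. If $E|Z_1|^4<\infty$ and $|I_{(1)}|\le\dots\le|I_{(M)}|$ are the ordered lengths, then
\begin{equation}\label{explicit}
\ep_n\asymp\frac1M\min_{0\le k\le M}\bigg\{k+\Big(\sum_{i>k}|I_{(i)}|^{-1}\Big)^{1/2}\bigg\}.
\end{equation}

\begin{theorem}\label{rate}
Assume (H1)--(H3).
\begin{itemize}
\item[(i)] $E|\ges-\gamma_0|=O(\ep_n)$ and $\aes-\alpha_0=O_p(T^{-1/2})$.
\item[(ii)] Under (S), there is $\kappa>0$ such that $\liminf_nP(|\ges-\gamma_0|>\kappa\ep_n)>0$. In particular, $E|\ges-\gamma_0|\asymp\ep_n$.
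\end{itemize}
\end{theorem}

Together with Lemma~\ref{eps}(ii) and (iii), this gives the following criteria.

\begin{corollary}\label{criteria}
Assume (H1)--(H3) and (S). Then $\ges$ is consistent if and only if
\begin{equation}\label{cons}
M^{-1}\#\{i:|I_i|\le K/M\}\to0\quad\text{for every }K>0.
\end{equation}
It is $\sqrt T$-consistent if and only if $E|Z_1|^4<\infty$ and the sequence
\begin{equation}\label{mn}
m_n=\frac1M\sum_{i=1}^M\min\Big\{\sqrt T,\frac{\bar h}{|I_i|}\Big\}
\end{equation}
is bounded. The sufficiency statements do not need (S).
\end{corollary}

For example, adding to a regular grid a second observation at distance $1/M$ from each grid point destroys consistency.

Let $\tilde N$ be the compensated jump measure of $Z$, and put
\begin{gather*}
Q_j=S_0^{-1}S(\dot\Sigma_j)S_0^{-1},\qquad K_j(t)=\chi(t)^\top Q_j\chi(t),\\
W_n=\frac12\int_0^T\!\!\int\big(z^\top K_j(t)z\big)_j\,\tilde N(dt,dz),\qquad V_n=T^{-1/2}\dot A^\top\Sigma_0^{-1}Z_T,\\
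\I_n=\frac1{2M}\big(\tr(Q_jS(\dot\Sigma_k))\big)_{j,k},\qquad \I_\alpha=\dot A^\top\Sigma_0^{-1}\dot A,\qquad
\beta=\tfrac12\big(A_0^\top\Sigma_0^{-1}\dot\Sigma_j\Sigma_0^{-1}A_0\big)_j.
\end{gather*}
We shall see that $E|W_n|=O(b_n)$, and that $\I_n$ and $\I_n^{-1}$ are bounded for large $n$.

\begin{theorem}\label{expansion}
Assume (H1)--(H3) and \eqref{cons}. Then
\begin{align}
\ges-\gamma_0&=\I_n^{-1}W_n/M+o_p(|W_n|/M+T^{-1/2}),\label{exp1}\\
\geo-\gamma_0&=\I_n^{-1}(W_n/M+\bar h\beta)+o_p(|W_n|/M+T^{-1/2}+\bar h),\label{exp2}\\
\sqrt T(\aes-\alpha_0)&=\I_\alpha^{-1}V_n+o_p(1).\label{exp3}
\end{align}
The one-step drift estimator of \cite{OU} also satisfies \eqref{exp3}.

Whether or not \eqref{cons} holds, Theorems~\ref{rate} and~\ref{normal} remain true for $\geo$ if $\bar h=o(\ep_n)$, and in particular if $\sqrt T\bar h\to0$.
\end{theorem}

Thus the limit law of the drift estimator does not involve the sampling scheme, and Assumption (A5) of \cite{OU} is not needed. Asymptotic normality of $\ges$ is governed by the following condition.
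\begin{description}
\item[Assumption (L).] For every $\delta>0$,
\[
\frac1{b_n}\sum_{i=1}^M\int z_{\psi(i)}^2\,1\{z_{\psi(i)}^2>\delta b_n|I_i|\}\,\mu(dz)\to0.
\]
\end{description}
If $E|Z_1|^4<\infty$, then by Lemma~\ref{eps} it is equivalent to
\begin{equation}\label{count}
\#\{i:|I_i|\le K/b_n\}=o(b_n)\quad\text{for every }K>0.
\end{equation}
Define $W_n^*$ like $W_n$, with the integrand multiplied by $1\{|\chi(t)z|^2\le b_n\}$. Let $\Gamma_{1,n}$ be the covariance matrix of $(W_n^*/b_n,V_n)$, and let $\Gamma_{2,n}=\diag(\I_n,\I_\alpha)$. Both sequences are bounded.

\begin{theorem}\label{normal}
Assume (H1)--(H3).
\begin{itemize}
\item[(i)] If (L) holds, then $\ep_n\to0$. Along every subsequence on which $(\Gamma_{1,n},\Gamma_{2,n})\to(\Gamma_1,\Gamma_2)$,
\[
\binom{\ep_n^{-1}(\ges-\gamma_0)}{\sqrt T(\aes-\alpha_0)}\TOD N(0,\Gamma_2^{-1}\Gamma_1\Gamma_2^{-1}).
\]
Under (S), the $\gamma$-block of this covariance is nonzero.
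\item[(ii)] Conversely, assume (S), and suppose that $r_n(\ges-\gamma_0)$ converges to a centered normal law with nonzero covariance for some numbers $r_n>0$. Then $r_n\asymp\ep_n^{-1}$ and (L) holds.
\end{itemize}
\end{theorem}

The next result does not use (S), and its covariance involves no truncation.

\begin{corollary}\label{contain}
Assume (H1)--(H3), $E|Z_1|^4<\infty$ and $\bar h/\min_i|I_i|=o(T^{1/2})$. Suppose that $\Gamma_{2,n}\to\Gamma_2$ and that the covariance of $(\sqrt TW_n/M,V_n)$ tends to $\Gamma_1$. Then
\begin{equation}\label{clt}
\sqrt T\binom{\ges-\gamma_0}{\aes-\alpha_0}\TOD N(0,\Gamma_2^{-1}\Gamma_1\Gamma_2^{-1}).
\end{equation}
The same holds for $\geo$ if $\sqrt T\bar h\to0$. When $\beta\ne0$, this condition is also necessary.
\end{corollary}

This contains \cite[Theorem 2.1]{OU}. Indeed, Assumptions (A3), (A4) and (A7) there give (H3) in probability, the convergence of $M/n$ and of $\I_n$, and $\bar h/\min_i|I_i|=o_p(T^{1/4})$. Assumption (A6) there gives the convergence of the covariance, since the normalized drift score differs from $V_n$ by $o(1)$ in conditional $L^2$ (Lemma~\ref{uniform}). Normalizing by $n$ instead of $M$ does not change the sandwich matrix. Finally, $\sqrt T\bar h\to0$ means $nh_n^3\to0$, whereas \cite{OU} assumes $nh_n^2\to0$.

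\section{Sufficient conditions for random sampling schemes}\label{random}

For stationary schemes, the conditions of Section~\ref{main} reduce to conditions on the law of one gap.

\begin{description}
\item[Assumption (E).] $h_n\to0$ and $T=nh_n\to\infty$. The simple point processes $\Pi^1,\dots,\Pi^d$ on $\R$ are jointly stationary and ergodic, with intensities $\kappa_l\in(0,\infty)$. The locally finite random set $\tilde\Pi^l\subset(0,\infty)$ coincides with $\Pi^l$ after a finite random time. The family $(\Pi^l,\tilde\Pi^l)_l$ is independent of $Z$. Component $l$ is observed at $0$ and at the points of $h_n\tilde\Pi^l\cap(0,T]$.
\end{description}
This includes independent renewal processes started at $0$ whose gap laws have finite means and absolutely continuous components. Such a process can be coupled to agree eventually with its stationary version, which is mixing \cite[Chapters VI--VII]{As}.

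Let $\zeta^l$ be a typical gap of $\Pi^l$, that is, a gap under the Palm distribution. Define $K_j^\infty(s)$, $s\in\R$, in the same way as $K_j$, using all gaps of $\Pi^1,\dots,\Pi^d$ as the intervals. The matrices $S(B)$ then become bounded operators on $\ell^2$, and $K_j^\infty$ is a stationary ergodic process. Put
\[
k(z)=\tfrac12\big(z^\top K_j^\infty(0)z\big)_j,\qquad \I_\gamma=\tfrac12\big(E\tr(K_j^\infty(0)\dot\Sigma_k)\big)_{j,k}.
\]

\begin{theorem}\label{erg}
Assume (H1), (H2) and (E). Almost surely, (H3) and \eqref{cons} hold and $(M/n)\I_n\to\I_\gamma$, which is positive definite. In particular, $\ges$ is consistent. If
\begin{equation}\label{moments}
E|Z_1|^4<\infty\quad\text{and}\quad E[1/\zeta^l]<\infty\ \text{ for all }l,
\end{equation}
then \eqref{clt} holds with $\Gamma_2=\diag(\I_\gamma,\I_\alpha)$ and
\[
\Gamma_1=\begin{pmatrix}E\int k(z)k(z)^\top\mu(dz)&\Gamma_{12}\\ \Gamma_{12}^\top&\I_\alpha\end{pmatrix},\qquad
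\Gamma_{12}=\int E[k(z)]\,z^\top\mu(dz)\,\Sigma_0^{-1}\dot A.
\]
Under (S), condition \eqref{moments} is also necessary for $\sqrt T(\ges-\gamma_0)$ to be tight.
\end{theorem}

We next describe what happens when $E[1/\zeta^l]=\infty$.
\begin{description}
\item[Assumption (R).] (E) holds, and $\Pi^1,\dots,\Pi^d$ are independent renewal processes. For some $\rho\in(0,1]$ and all $l$, we have $x^{-\rho}P(\zeta^l\le x)\to c_l\in[0,\infty)$ as $x\downarrow0$.
\end{description}
Let $\ee(x)=e^{{\rm i}x}-1-{\rm i}x$, and put
\[
\theta_l=\frac{([\dot\Sigma_j]_{ll})_j}{2[\Sigma_0]_{ll}^2},\qquad
r_n=\begin{cases}\sqrt{T/\log T},&\rho=1,\\ T^{\rho/(1+\rho)},&\rho<1.\end{cases}
\]

\begin{theorem}\label{ren}
Assume (H1), (H2), (R) and $E|Z_1|^4<\infty$. Then
\[
\big(r_n(\ges-\gamma_0),\ \sqrt T(\aes-\alpha_0)\big)\TOD\Big(\I_\gamma^{-1}\sum_{l=1}^d\theta_l\eta_l,\ \eta_0\Big),
\]
where $\eta_0,\dots,\eta_d$ are independent and $\eta_0\sim N(0,\I_\alpha^{-1})$. If $\rho=1$, then
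\[
\eta_l\sim N\Big(0,\ \tfrac12\kappa_lc_l\int z_l^4\mu(dz)\Big),\qquad 1\le l\le d.
\]
If $\rho<1$, then $\eta_l$ is the centered, spectrally positive $(1+\rho)$-stable variable with
\[
\log Ee^{{\rm i}u\eta_l}=\rho\kappa_lc_l\int|z_l|^{2+2\rho}\mu(dz)\int_0^\infty\ee(ux)x^{-2-\rho}dx.
\]
If all $\theta_l$ vanish, then $\ges-\gamma_0=O_p(T^{-1/2})$.
\end{theorem}

By \eqref{exp2}, the limit law in Theorem~\ref{erg} holds for $\geo$ if $nh_n^3\to0$, and that in Theorem~\ref{ren} holds for $\geo$ if $r_nh_n\to0$.

Poisson sampling is the case $\rho=1$, $c_l=\kappa_l$. For $d=1$ and $\Sigma(\gamma)=\gamma$, it gives
\[
\sqrt{T/\log T}\,(\ges-\gamma_0)\TOD N\Big(0,\tfrac12\int z^4\mu(dz)\Big).
\]
Gamma gaps fall under Theorem~\ref{erg} if their shape exceeds one, as in the simulations of \cite{OU}, and under Theorem~\ref{ren} otherwise. If the variances are known and only correlations are estimated, then all $\theta_l$ vanish. The estimator is then $\sqrt T$-consistent under Poisson sampling, although $\sqrt T\ep_n\to\infty$. Hence (S) is needed in Theorem~\ref{rate}(ii).

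The slow rates are due to the Gaussian criterion and are not forced by the data. For comparison, consider the centered Hayashi--Yoshida estimator
\[
[\check\Sigma_n]_{lm}=\frac1{\tau_l\wedge\tau_m}\sum_{\substack{\psi(i)=l,\ \psi(k)=m\\ I_i\cap I_k\ne\emptyset}}\big(\Delta_iX-[\bar A_n]_l|I_i|\big)\big(\Delta_kX-[\bar A_n]_m|I_k|\big).
\]

\begin{proposition}\label{hy}
Assume (H1), $E|Z_1|^4<\infty$, $T\to\infty$, $\min_l\tau_l/T\to1$ and $\sum_i|I_i|^2=o(T)$. Then
\[
\sqrt T(\check\Sigma_n-\Sigma_0)=T^{-1/2}\int_0^T\!\!\int zz^\top\tilde N(dt,dz)+o_p(1).
\]
\end{proposition}

This is the same expansion as for a regular synchronous grid. Suppose that $\Sigma$ is unrestricted, and write $zz^\top=\sum_jx_j(z)\dot\Sigma_j$. Then $E[k(z)]=\I_\gamma x(z)$, so the asymptotic covariance of $\ges$ in Theorem~\ref{erg} equals
\[
\int x(z)x(z)^\top\mu(dz)+\I_\gamma^{-1}\int{\rm Cov}(k(z))\,\mu(dz)\,\I_\gamma^{-1}.
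\]
The first term is the asymptotic covariance of $\check\Sigma_n$, and the second is the loss of the quasi-likelihood estimator. For $d=1$, the ratio of the two asymptotic variances is $E[\zeta^1]E[1/\zeta^1]$.

\section{Proofs}\label{proofs}

\subsection{Preparation}

We use the following notation, and take $n$ large.
\begin{itemize}
\item $c$ and $C$ denote positive constants that do not depend on $n$.
\item $\iint f$ is the integral of $f(t,z)$ over $(0,T]\times\R^d$ against $dt\,\mu(dz)$, and $\tilde N(f)$ is its integral against $\tilde N$.
\item $Y_t=\int_0^t\chi(s)\,dZ_s$ and $Y=Y_T$, so that $\tilde X=Y+DA_0$.
\item $w_l(t)=|I_i|^{-1}$ if $t\in I_i$ and $\psi(i)=l$, and $w_l(t)=0$ for $t>\tau_l$.
\item $q(t,z)=|\chi(t)z|^2=\sum_lw_l(t)z_l^2$, and $\phi(x)=x\wedge x^2$.
\item $\K=\{\Sigma:c_0I\le\Sigma\le c_0^{-1}I\}$, where $c_0<1$ is so small that $\K$ contains every $\Sigma(\gamma)$. For a function $F$ of $\Sigma$, we put $\|F\|_\K=\max_{j\le2}\sup_\K|\p_\Sigma^jF|$.
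\end{itemize}
Since $S(I)=I$ and $S$ preserves nonnegativity, we have
\begin{equation}\label{S}
\lambda_{\min}(B)I\le S(B)\le\lambda_{\max}(B)I,\qquad |S(B)|^2=\sum_{l,m}B_{lm}^2M_{lm}\asymp M|B|^2,
\end{equation}
where the last relation uses (H3). By (H2), $|\sum_jv_j\dot\Sigma_j|\ge c|v|$ and $|\dot Av|\ge c|v|$. Hence $cI\le\I_n\le CI$, and $\I_\alpha$ is invertible. The identity $S(I)=I$ and the Cauchy--Schwarz inequality also give
\begin{equation}\label{bessel}
\Big|\int_0^T\chi(t)u(t)\,dt\Big|^2\le\int_0^T|u(t)|^2dt.
\end{equation}

Equation \eqref{bn} says that $\sum_l\iint\phi(w_lz_l^2/b_n)=1$. Comparing a sum with its largest term, we obtain
\begin{equation}\label{orlicz}
d^{-1}\le\iint\phi(q/b_n)\le d^2.
\end{equation}
By Lemma~\ref{eps}(i), $b_n\ge cM/\sqrt T$, and so $\sqrt M=o(b_n)$.

We use the isometry and the exponential formulas for Poisson integrals \cite[Chapters 2 and 4]{Ap}. For the integrands below they read
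\[
E[\tilde N(f)^2]=\iint f^2,\qquad \log Ee^{{\rm i}\tilde N(f)}=\iint\ee(f),\qquad \log Ee^{-\tilde N(f)}=\iint(e^{-f}-1+f),
\]
the last one for $f\ge0$. Since $|\ee(x)+x^2/2|\le x^2\wedge|x|^3$, a vector $\tilde N(f_n)$ is asymptotically centered normal if its covariance converges and each coordinate satisfies
\begin{equation}\label{lind}
\iint f_{n,j}^2\,1\{|f_{n,j}|>\delta\}\to0\quad\text{for every }\delta>0.
\end{equation}
The jump part of $V_n$ satisfies \eqref{lind}. Its Brownian part is normal and independent of $\tilde N$.

\begin{lemma}\label{quad}
Assume (H1). For a symmetric $M\times M$ matrix $Q$,
\[
Y^\top QY-\tr(QS_0)=\tilde N(z^\top\chi^\top Q\chi z)+\Xi(Q),
\]
where $E|\tilde N(z^\top\chi^\top Q\chi z)|\le C\|Q\|b_n$ and $E[\Xi(Q)^2]\le C|Q|^2\le CM\|Q\|^2$.
\end{lemma}

\begin{proof}
We have $d[Z,Z]_t=\Sigma_0dt+\int zz^\top\tilde N(dt,dz)$. It\^o's formula therefore gives the identity with $\Xi(Q)=2\int_0^TY_{t-}^\top Q\chi(t)\,dZ_t$. Since ${\rm Cov}(Y_t)\le S_0$,
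\[
E[\Xi(Q)^2]=4\int_0^T\tr\big(Q\,{\rm Cov}(Y_t)\,Q\,\chi(t)\Sigma_0\chi(t)^\top\big)dt\le4\tr(QS_0QS_0)\le C|Q|^2.
\]
The function $f=z^\top\chi^\top Q\chi z$ satisfies $|f|\le\|Q\|q$. Splitting the integral at $q=b_n$ gives
\[
E|\tilde N(f)|\le\|Q\|\bigg\{\Big(\iint q^21\{q\le b_n\}\Big)^{1/2}+2\iint q\,1\{q>b_n\}\bigg\},
\]
and \eqref{orlicz} completes the proof.
\end{proof}

Define
\[
\bar\HH(\Sigma)=-\tfrac12\tr(S(\Sigma)^{-1}S_0)-\tfrac12\log\det S(\Sigma),\quad \xi(\Sigma)=D^\top S(\Sigma)^{-1}Y,\quad\Lambda(\Sigma)=D^\top S(\Sigma)^{-1}D.
\]
With $u=A_0-a$, we have
\begin{equation}\label{drift}
\HH_n(a,\Sigma)=\HH_n(A_0,\Sigma)-u^\top\xi(\Sigma)-\tfrac12u^\top\Lambda(\Sigma)u.
\end{equation}

\begin{lemma}\label{uniform}
Assume (H1)--(H3). Then
\[
E\|\HH_n(A_0,\cdot)-\bar\HH\|_\K\le Cb_n,\qquad E\|\xi-\Sigma^{-1}Z_T\|_\K^2=o(T),\qquad\|\Lambda-T\Sigma^{-1}\|_\K=o(T).
\]
\end{lemma}

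\begin{proof}
Let $\K'$ be defined like $\K$, with $c_0/2$ in place of $c_0$. Sobolev's inequality on the space of symmetric matrices gives
\[
\|F\|_\K\le C\sum_{j\le2+d(d+1)/2}\int_{\K'}|\p_\Sigma^jF|\,d\Sigma.
\]
It is thus enough to bound the moments of each derivative at a fixed $\Sigma$, uniformly over $\K'$. By \eqref{S}, every partial derivative of $S(\Sigma)^{-1}$ has bounded operator norm on $\K'$. The first assertion now follows from Lemma~\ref{quad} and $\sqrt M=o(b_n)$.

Let $P(t)=\diag(1\{t\le\tau_l\})$. A direct computation gives $\chi(t)^\top D=P(t)$, and hence $S(\Sigma)D=\int_0^T\chi(t)\Sigma P(t)\,dt$. It follows that
\[
S(\Sigma)^{-1}D=D\Sigma^{-1}+G(\Sigma),\qquad G(\Sigma)=S(\Sigma)^{-1}\int_0^T\chi(t)\Sigma(I-P(t))\Sigma^{-1}dt.
\]
By \eqref{bessel}, $G$ and each of its derivatives are $O((T-\min_l\tau_l)^{1/2})=o(\sqrt T)$ on $\K'$. Moreover, $D^\top D=\diag(\tau_l)$, $D^\top Y=(Z^l_{\tau_l})_l$ and $\|{\rm Cov}(Y)\|\le C$. The other two assertions follow.
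\end{proof}

\subsection{Asymptotic behavior of $\ges$}

Let $R=\HH_n(\bar A_n,\cdot)-\bar\HH$, and let $\Delta_n=\p_\gamma\HH_n(\bar A_n,\Sigma(\gamma))|_{\gamma=\gamma_0}$ be the score. Since $E|\bar A_n-A_0|^2\le C/T$, Lemma~\ref{uniform} and \eqref{drift} give $E\|\HH_n(\bar A_n,\cdot)-\HH_n(A_0,\cdot)\|_\K\le C$. Together with Lemma~\ref{quad}, this yields
\begin{equation}\label{R}
E\|R\|_\K\le Cb_n,\qquad \Delta_n=W_n+O_p(\sqrt M),\qquad E|W_n|\le Cb_n.
\end{equation}

\medskip\noindent{\bf Upper bound.}
For $\Sigma\in\K$, the eigenvalues $\lambda_i$ of $S(\Sigma)^{-1/2}S_0S(\Sigma)^{-1/2}$ lie in $[c_0^2,c_0^{-2}]$. By \eqref{S},
\[
\bar\HH(\Sigma_0)-\bar\HH(\Sigma)=\tfrac12\sum_i(\lambda_i-1-\log\lambda_i)\ge c|S(\Sigma-\Sigma_0)|^2\ge cM|\Sigma-\Sigma_0|^2.
\]
Put $\hat\Sigma=\Sigma(\ges)$. Since $\ges$ is a maximizer and $\K$ is convex,
\[
cM|\hat\Sigma-\Sigma_0|^2\le R(\hat\Sigma)-R(\Sigma_0)\le C\|R\|_\K|\hat\Sigma-\Sigma_0|.
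\]
Hence, by (H2),
\begin{equation}\label{upper}
|\ges-\gamma_0|\le C\|R\|_\K/M.
\end{equation}
With \eqref{R}, this proves the first assertion of Theorem~\ref{rate}(i).

\medskip\noindent{\bf Expansion.}
Fix a closed ball $\mathcal B\subset\Theta_\gamma$, centered at $\gamma_0$, near which $\Sigma$ is $C^2$. The first three derivatives of $\bar\HH$ are $O(M)$ on $\K$, and $\p_\Sigma\bar\HH(\Sigma_0)=0$. Therefore, for $\gamma\in\mathcal B$,
\[
\p_\gamma\{\bar\HH(\Sigma(\gamma))\}=-M\I_n(\gamma-\gamma_0)+O(M|\gamma-\gamma_0|^2).
\]
The gradient of $R(\Sigma(\gamma))$ is Lipschitz on $\mathcal B$ with constant $C\|R\|_\K$. On the event $\{\ges\in\mathcal B\}$, the first-order condition and \eqref{upper} thus give
\begin{equation}\label{taylor}
|\Delta_n-M\I_n(\ges-\gamma_0)|\le C\|R\|_\K|\ges-\gamma_0|.
\end{equation}
Under \eqref{cons} we have $\ep_n\to0$, so $\|R\|_\K=o_p(M)$. Then \eqref{taylor} gives $\ges-\gamma_0=\I_n^{-1}\Delta_n/M+o_p(|\Delta_n|/M)$. Since $M^{-1/2}=o(T^{-1/2})$, this proves \eqref{exp1}.

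For $\geo$, the same arguments apply with $0$ in place of $\bar A_n$. By \eqref{drift} and Lemma~\ref{uniform}, the first two relations in \eqref{R} become
\begin{equation}\label{R0}
E\|R\|_\K\le C(b_n+T),\qquad \Delta_n=W_n+T\beta+O_p(\sqrt M)+o_p(T).
\end{equation}
This proves \eqref{exp2}.

\medskip\noindent{\bf Lower bound.}
Under (S), choose $v$ with $\sum_jv_j\dot\Sigma_j=\Sigma_0$. Then $\sum_jv_jQ_j=S_0^{-1}$, and
\begin{equation}\label{U}
U_n:=v^\top W_n/b_n=\tilde N(f_n),\qquad f_n=\frac{z^\top\chi^\top S_0^{-1}\chi z}{2b_n},\qquad \frac{cq}{b_n}\le f_n\le\frac{Cq}{b_n}.
\end{equation}
We have $e^{-x}-1+x\asymp\phi(x)$ for $x\ge0$. By \eqref{orlicz}, there is $c_1>0$ such that
\begin{equation}\label{laplace}
Ee^{-U_n}\ge e^{2c_1},\qquad\sup_nEe^{-\lambda U_n}<\infty\quad\text{for every }\lambda>0.
\end{equation}
The Cauchy--Schwarz inequality gives $e^{2c_1}\le e^{c_1}+CP(U_n<-c_1)^{1/2}$. Hence $P(U_n<-c_1)\ge p_0$ for some $p_0>0$.

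Since $\ep_n$ is bounded, we can choose $L$ with $P(\|R\|_\K>LM)\le p_0/2$. For small $\kappa$, the inequality $|\ges-\gamma_0|\le\kappa\ep_n$ implies $\ges\in\mathcal B$. If also $\|R\|_\K\le LM$, then \eqref{taylor} gives
\[
|v^\top\Delta_n|/b_n\le C(1+L)\kappa\le c_1/2,
\]
after decreasing $\kappa$ if necessary. But $v^\top\Delta_n/b_n=U_n+o_p(1)$. Therefore $\liminf_nP(|\ges-\gamma_0|>\kappa\ep_n)\ge p_0/2$, which proves Theorem~\ref{rate}(ii).

If $\bar h=o(\ep_n)$, then \eqref{R0} gives $E\|R\|_\K\le Cb_n$ and $\Delta_n=W_n+o_p(b_n)$ for $\geo$. These are the only properties of $R$ and $\Delta_n$ needed for Theorems~\ref{rate} and~\ref{normal}. Both theorems therefore carry over to $\geo$.

\subsection{Asymptotic behavior of $\aes$}

Let $\hat\Sigma$ be any random element of $\K$, and let $\tilde\alpha$ maximize $\HH_n(A(\alpha),\hat\Sigma)$. Put $u=A_0-A(\tilde\alpha)$. By \eqref{drift}, $u^\top\Lambda(\hat\Sigma)u\le-2u^\top\xi(\hat\Sigma)$. Since $\Lambda\ge cTI$ on $\K$ and $\|\xi\|_\K=O_p(\sqrt T)$, (H2) gives $\tilde\alpha-\alpha_0=O_p(T^{-1/2})$. This applies to $\aes$ and completes the proof of Theorem~\ref{rate}. With $\hat\Sigma=I$, it also applies to the initial least squares estimator of \cite{OU}.

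Now suppose that $\hat\Sigma\to\Sigma_0$ in probability. Near $\alpha_0$,
\[
\p_\alpha\HH_n(A(\alpha),\hat\Sigma)=\p_\alpha A(\alpha)^\top\{\xi(\hat\Sigma)+\Lambda(\hat\Sigma)(A_0-A(\alpha))\}.
\]
By Lemma~\ref{uniform}, at any random point $\tilde\alpha=\alpha_0+O_p(T^{-1/2})$,
\[
T^{-1/2}\p_\alpha\HH_n=V_n-\I_\alpha\sqrt T(\tilde\alpha-\alpha_0)+o_p(1),\qquad T^{-1}\p_\alpha^2\HH_n=-\I_\alpha+o_p(1).
\]
These relations give \eqref{exp3} for the maximizer, and also for one Newton step from any $\sqrt T$-consistent initial value. Both $\Sigma(\ges)$ and $\Sigma(\geo)$ are consistent under \eqref{cons}, so Theorem~\ref{expansion} is proved. \qed

\subsection{Asymptotic normality}

\noindent{\bf Proof of Theorem~\ref{normal}.}
Condition (L) states that $\sum_l\iint(w_lz_l^2/b_n)1\{w_lz_l^2>\delta b_n\}\to0$ for every $\delta>0$. Comparing $q$ with its largest term, we see that it is equivalent to
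\begin{equation}\label{Lq}
\iint(q/b_n)\,1\{q>\delta b_n\}\to0\quad\text{for every }\delta>0.
\end{equation}

(i) We have $g_l(y)\le\int z_l^21\{z_l^2>\delta y\}\mu(dz)+C\delta$. Thus \eqref{bn} and (L) give $1\le o(1)+C\delta/\ep_n$ for every $\delta>0$, and so $\ep_n\to0$. By \eqref{exp1} and \eqref{R},
\begin{equation}\label{lin}
\ep_n^{-1}(\ges-\gamma_0)=\I_n^{-1}W_n/b_n+o_p(1).
\end{equation}
By \eqref{Lq}, $E|W_n-W_n^*|=o(b_n)$. The integrand of $W_n^*/b_n$ is bounded by $C(q/b_n)1\{q\le b_n\}$. Hence its covariance is bounded by \eqref{orlicz}, and it satisfies \eqref{lind} by \eqref{Lq}. Therefore $(W_n/b_n,V_n)\TOD N(0,\Gamma_1)$ along the subsequence, and the convergence follows from \eqref{lin} and \eqref{exp3}. Under (S), Theorem~\ref{rate}(ii) shows that the $\gamma$-part of the limit is not zero.

(ii) Theorem~\ref{rate}(i) gives $\liminf_nr_n\ep_n>0$, since the limit is not zero. Theorem~\ref{rate}(ii) and tightness give $\limsup_nr_n\ep_n<\infty$. If $\ep_n$ did not tend to zero, then $r_n$ would be bounded along a subsequence. The limit law would have bounded support, which is impossible. Thus $\ep_n\to0$, and \eqref{lin} holds.

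Every subsequence has a further subsequence along which $r_n\ep_n$ and $\I_n$ converge. Along it, the variable $U_n$ of \eqref{U} converges in law to $N(0,s^2)$ for some $s\ge0$. By \eqref{laplace}, $e^{-\lambda U_n}$ is uniformly integrable, so $\log Ee^{-\lambda U_n}\to\lambda^2s^2/2$ for $\lambda>0$. Consequently
\[
\iint H(f_n)=4\log Ee^{-U_n}-\log Ee^{-2U_n}\to0,
\]
where
\[
H(x)=4(e^{-x}-1+x)-(e^{-2x}-1+2x)=2\int_0^x(1-e^{-y})^2dy.
\]
The function $H$ is nonnegative, and $\inf_{x\ge\delta}H(x)/x>0$ for every $\delta>0$. Hence $\iint f_n1\{f_n>\delta\}\to0$. By \eqref{U}, this gives \eqref{Lq} along the subsequence, and therefore along the whole sequence. \qed

\medskip\noindent{\bf Proof of Corollary~\ref{contain}.}
Since $M\min_i|I_i|\to\infty$, condition \eqref{cons} holds. A coordinate $f_n$ of the integrand of $\sqrt TW_n/M$ is a quadratic form in $z$. It satisfies $|f_n|\le\delta_n|z|^2$, where $\delta_n=C\bar h/(\sqrt T\min_i|I_i|)\to0$.

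Let $(\varphi_k)$ be an orthonormal basis of the finite-dimensional space of quadratic forms in $L^2(\mu)$, and put $\pi(x)=\sum_k\int_{|z|^2>x}\varphi_k^2\,d\mu$. Then $\pi(x)\to0$ as $x\to\infty$, and the Cauchy--Schwarz inequality gives
\[
\iint f_n^21\{|f_n|>\delta\}\le\pi(\delta/\delta_n)\iint f_n^2\to0.
\]
So \eqref{lind} holds, and \eqref{clt} follows from Theorem~\ref{expansion}. Moreover,
\[
\sqrt T(\geo-\ges)=\sqrt T\bar h\,\{\I_n^{-1}\beta+o_p(1)\}+o_p(1),
\]
which proves the assertions on $\geo$. \qed

\subsection{Proof of Theorem~\ref{erg}}

We condition on the point processes. Conditional convergence gives unconditional convergence by dominated convergence.

Rescale time by setting $K_j^{(n)}(s)=h_nK_j(h_ns)$ and $w_l^{(n)}(s)=h_nw_l(h_ns)$ for $0<s\le n$. Let $w_l^\infty(s)$ be the reciprocal length of the gap of $\Pi^l$ containing $s$. Write $w^{(n)}$ and $w^\infty$ for the sums over $l$. Then $|K_j^{(n)}|\le Cw^{(n)}$ and $|K_j^\infty|\le Cw^\infty$. The Palm inversion formula \cite[Chapter 13]{DV} gives
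\[
E[w_l^\infty(0)]=\kappa_l,\qquad E[w_l^\infty(0)^2]=\kappa_lE[1/\zeta^l].
\]
There is a finite random $\sigma$ such that, for $s>\sigma$, the gaps of $\tilde\Pi^l\cup\{0\}$ and $\Pi^l$ containing $s$ coincide for every $l$. Thus $w_l^{(n)}\le w_l^\infty$ on $(\sigma,n]$. On $(0,\sigma]$, the function $w^{(n)}$ is bounded by a finite random constant that does not depend on $n$.

\begin{lemma}\label{kernel}
Let $r\in\{1,2\}$, and suppose that $E[w^\infty(0)^r]<\infty$. Then, almost surely,
\[
\frac1n\int_0^n|K_j^{(n)}(s)-K_j^\infty(s)|^rds\to0.
\]
\end{lemma}

\begin{proof}
Given $\delta\in(0,1)$, choose a polynomial $p$ with $|p(x)-x^{-1}|\le\delta$ on $[c_0,c_0^{-1}]$. Replace $S_0^{-1}$ by $p(S_0)$ in the definitions of both kernels. By \eqref{S}, this changes them by at most $C\delta w^{(n)}(s)$ and $C\delta w^\infty(s)$, respectively.

The modified kernels at $s$ depend only on the intervals that can be reached from an interval containing $s$ by at most $2\deg p+1$ successive overlaps. For the stationary scheme there are finitely many such intervals. They lie within distance $\ell(s)$ of $s$, where $\ell$ is a finite stationary process. If $\ell(s)<L$ and $\sigma+L<s<n-L$, they are exactly the intervals reached in the observed scheme, and the two modified kernels agree at $s$. At all other points, both modified kernels are bounded by $C(w^{(n)}+w^\infty)$.

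By the ergodic theorem, the two boundary regions contribute $o(1)$, and the upper limit of the average is at most
\[
C\delta^rE[w^\infty(0)^r]+CE[w^\infty(0)^r1\{\ell(0)\ge L\}].
\]
Let $L\to\infty$ and then $\delta\to0$.
\end{proof}

The ergodic theorem gives $M_l/n\to\kappa_l$ and $\tau_l/T\to1$. Let $J^l(s)$ be the gap of $\Pi^l$ containing $s$. For large $n$,
\[
M_{lm}\ge\int_\sigma^{n/2}w_l^\infty(s)w_m^\infty(s)\,|J^l(s)\cap J^m(s)|\,ds.
\]
The integrand is stationary and positive, so (H3) holds. The empirical law of the rescaled lengths in component $l$ converges to the law of $\zeta^l>0$. Since $Mh_n\to\infty$, this gives \eqref{cons}. Next,
\[
\frac Mn[\I_n]_{jk}=\frac1{2n}\int_0^n\tr(K_j^{(n)}(s)\dot\Sigma_k)\,ds\to[\I_\gamma]_{jk}
\]
by Lemma~\ref{kernel} with $r=1$. The limit is positive definite because $\I_n\ge cI$.

Assume \eqref{moments}. The integrand of $\sqrt TW_n/n$ is $\frac12T^{-1/2}(z^\top K_j^{(n)}(t/h_n)z)_j$. By the isometry and Lemma~\ref{kernel} with $r=2$, we may replace $K_j^{(n)}$ by $K_j^\infty$. After this replacement, the ergodic theorem shows that the conditional covariance of $(\sqrt TW_n/n,V_n)$ tends to $\Gamma_1$. It also shows that, for every $L$, the upper limit of the integral in \eqref{lind} is at most
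\[
E\int|k(z)|^21\{|k(z)|>L\}\,\mu(dz).
\]
This tends to zero as $L\to\infty$. Now \eqref{clt} follows from Theorem~\ref{expansion}.

Finally, if $E[1/\zeta^l]=\infty$ for some $l$, then truncation and the ergodic theorem give $m_n\to\infty$ almost surely. By Lemma~\ref{eps}(iii), the failure of \eqref{moments} therefore implies $\sqrt T\ep_n\to\infty$ almost surely. Under (S), Theorem~\ref{rate}(ii) and Fatou's lemma then show that $\sqrt T(\ges-\gamma_0)$ is not tight. \qed

\subsection{Proof of Theorem~\ref{ren}}

The following lemma reduces the score to $d$ univariate terms $W_n^l=\tilde N(w_lz_l^2)$. It holds for every deterministic scheme.

\begin{lemma}\label{short}
Assume (H1), (H2) and $E|Z_1|^4<\infty$. Then
\[
E\Big|W_n-\sum_l\theta_lW_n^l\Big|^2\le C\sum_{l\ne m}\int_0^Tw_l(t)w_m(t)\,dt.
\]
\end{lemma}

\begin{proof}
Let $e_i$ be the $i$-th unit vector of $\R^M$, let $l=\psi(i)$, and put
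\[
\omega_i=\sum_{\psi(k)\ne l}\frac{|I_i\cap I_k|^2}{|I_i||I_k|}.
\]
Then $|S(B)e_i-B_{ll}e_i|\le\|B\|\sqrt{\omega_i}$. Multiplying by $S_0^{-1}$ gives $|S_0^{-1}e_i-e_i/[\Sigma_0]_{ll}|\le C\sqrt{\omega_i}$. Hence $|[Q_j]_{ii}-2[\theta_l]_j|\le C\sqrt{\omega_i}$. Since $[K_j(t)]_{ll}=[Q_j]_{ii}w_l(t)$ on $I_i$,
\[
\sum_l\int_0^T\big([K_j]_{ll}-2[\theta_l]_jw_l\big)^2dt\le C\sum_i\frac{\omega_i}{|I_i|}\le C\sum_{\psi(i)\ne\psi(k)}\frac{|I_i\cap I_k|}{|I_i||I_k|}=C\sum_{l\ne m}\int_0^Tw_lw_m\,dt.
\]
For $l\ne m$, we have $[K_j]_{lm}^2\le\|Q_j\|^2w_lw_m$. The isometry completes the proof.
\end{proof}

Under (R), independence gives $E[w_l^\infty(0)w_m^\infty(0)]=\kappa_l\kappa_m$ for $l\ne m$. By the ergodic theorem,
\begin{equation}\label{cross}
\int_0^Tw_lw_m\,dt=O(n/h_n)=O(n^2/T)\quad\text{a.s.}
\end{equation}
Hence $W_n=\sum_l\theta_lW_n^l+O_p(n/\sqrt T)$. With \eqref{exp1}, this proves the last assertion of the theorem. Since $r_n=o(\sqrt T)$, it remains to find the joint limit of $((r_nW_n^l/n)_l,V_n)$.

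The identity $\ee(x+y)-\ee(x)-\ee(y)=(e^{{\rm i}x}-1)(e^{{\rm i}y}-1)$ gives
\[
\Big|\ee\Big(\sum_kx_k\Big)-\sum_k\ee(x_k)\Big|\le\sum_{k<k'}|x_kx_{k'}|.
\]
We apply this with \eqref{cross} and $\int_0^Tw_l\,dt=M_l=O(n)$. The conditional characteristic exponent of the vector is then the sum of the exponents of its $d+1$ blocks, up to an error $O(r_n^2/T+r_n/\sqrt T)=o(1)$. Since $V_n\TOD N(0,\I_\alpha)$, it suffices to treat a single $W_n^l$.

Fix $l$ and $u\ne0$. Put $y=T/r_n$, $\zeta=\zeta^l$ and $F(x)=P(\zeta\le x)$, so that $F(x)\le C(x^\rho\wedge1)$. The conditional exponent of $r_nW_n^l/n$ at $u$ is
\[
\sum_{\psi(i)=l}\Phi_n(|I_i|/h_n),\qquad\Phi_n(x)=h_nx\int\ee\Big(\frac{uz_l^2}{yx}\Big)\mu(dz).
\]
Note that $\sup_x|\Phi_n(x)|\le Ch_n/y\to0$.

For $s\ne0$, let $k_s(x)=x\,\ee(s/x)$. Then $nE\Phi_n(\zeta)=\int(T/y)Ek_{uz_l^2}(y\zeta)\,\mu(dz)$. We have $k_s(\infty)=0$ and $|k_s'(x)|\le C\phi(|s|/x)$, so
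\begin{equation}\label{parts}
Ek_s(y\zeta)=-\int_0^\infty k_s'(x)F(x/y)\,dx,\qquad E|k_s(y\zeta)|\le C\int_0^\infty\phi(|s|/x)F(x/y)\,dx.
\end{equation}
Now $y^{1+\rho}=T$ if $\rho<1$, and $y^2=T\log T$ if $\rho=1$. Therefore
\[
\frac TyE|k_s(y\zeta)|\le\begin{cases}C|s|^{1+\rho},&\rho<1,\\ Cs^2(1+\log^+(1/|s|)),&\rho=1.\end{cases}
\]
Both bounds are at most $C(|s|+s^2)$, which is $\mu$-integrable for $s=uz_l^2$. Thus $nE|\Phi_n(\zeta)|\le C$, and we may pass to the limit under the integral in $z$.

If $\rho<1$, dominated convergence in \eqref{parts} and integration by parts give
\[
\frac TyEk_s(y\zeta)\to-c_l\int_0^\infty k_s'(x)x^\rho dx=\rho c_l\int_0^\infty\ee(sx)x^{-2-\rho}dx.
\]
If $\rho=1$, we use $k_s'(x)=s^2/(2x^2)+O(x^{-3})$ for $x\ge1$. The error term and the ranges $x\le1$ and $x\ge y$ contribute $O(T/y^2)=o(1)$. Since $\log y\sim\frac12\log T$,
\[
\frac TyEk_s(y\zeta)=-\frac{s^2T}{2y^2}\int_{1/y}^1\frac{F(x)}{x^2}\,dx+o(1)\to-\frac{c_ls^2}4.
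\]
In both cases, integration in $z$ shows that $\kappa_lnE\Phi_n(\zeta)\to\log Ee^{{\rm i}u\eta_l}$.

Let $\zeta_1,\zeta_2,\dots$ be the i.i.d.\ gaps of $\Pi^l$ after its first positive point. The observed rescaled lengths differ from $\zeta_1,\dots,\zeta_{M_l}$ in a number of terms that is almost surely bounded in $n$. These terms contribute $o(1)$. The sum $\sum_{k\le\kappa_ln}\Phi_n(\zeta_k)$ has variance at most $Cn\sup_x|\Phi_n(x)|\,E|\Phi_n(\zeta)|\to0$. The terms with $|k-\kappa_ln|\le\delta n$ have total absolute mean at most $C\delta+o(1)$, and $M_l/n\to\kappa_l$. Hence the conditional exponent converges in probability to $\log Ee^{{\rm i}u\eta_l}$.

Taking expectations of the conditional characteristic functions, we obtain the joint limit. The theorem now follows from Theorem~\ref{expansion} and $(M/n)\I_n\to\I_\gamma$. \qed

\subsection{Proof of Proposition~\ref{hy}}

Fix $l,m$, and let $\mathcal P$ be the set of pairs $(i,k)$ in the sum defining $[\check\Sigma_n]_{lm}$. Let $Q$ be the symmetric part of the matrix $(\sqrt{|I_i||I_k|}\,1\{(i,k)\in\mathcal P\})_{i,k}$. The intervals of one component that meet $I_i$ and are not longer than $I_i$ have total length at most $3|I_i|$. Hence
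\[
|Q|^2\le\sum_{(i,k)\in\mathcal P}|I_i||I_k|\le6\sum_i|I_i|^2=o(T).
\]
With $u=A_0-\bar A_n=O_p(T^{-1/2})$, we have $(\tau_l\wedge\tau_m)[\check\Sigma_n]_{lm}=(Y+Du)^\top Q(Y+Du)$. Since $\|D\|^2\le T$ and $E|D^\top QY|^2\le CT|Q|^2$, this equals $Y^\top QY+O_p(|Q|)$. Finally,
\[
z^\top\chi(t)^\top Q\chi(t)z=z_lz_m1\{t\le\tau_l\wedge\tau_m\},\qquad\tr(QS_0)=(\tau_l\wedge\tau_m)[\Sigma_0]_{lm}.
\]
The assertion follows from Lemma~\ref{quad} and $\tau_l\wedge\tau_m\sim T$. \qed

\appendix
\section{Some supplementary results}

\begin{lemma}\label{eps}
Assume (H1) and (H3).
\begin{itemize}
\item[(i)] $cT^{-1/2}\le\ep_n\le C$ for large $n$.
\item[(ii)] $\ep_n\to0$ if and only if \eqref{cons} holds.
\item[(iii)] $\sqrt T\ep_n$ is bounded if and only if $E|Z_1|^4<\infty$ and $m_n$ is bounded. It tends to infinity if $E|Z_1|^4=\infty$ or $m_n\to\infty$.
\item[(iv)] If $E|Z_1|^4<\infty$, then \eqref{explicit} holds, and (L) is equivalent to \eqref{count}.
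\end{itemize}
\end{lemma}

\begin{proof}
The function $g_l$ is bounded and decreases to $0$, while $yg_l(y)$ increases to $\int z_l^4\mu(dz)$. These integrals are finite for all $l$ exactly when $E|Z_1|^4<\infty$. We always have $g_l(y)\ge c(1\wedge y^{-1})$. If $E|Z_1|^4<\infty$, we also have $g_l(y)\le C(1\wedge y^{-1})$. Equation \eqref{bn} can be written as
\[
\ep_n=M^{-1}\sum_ig_{\psi(i)}(\ep_nM|I_i|).
\]

(i) The upper bound follows from the boundedness of $g_l$. Since $\sum_i|I_i|\le dT$, at least half of the intervals satisfy $M|I_i|\le2dT$. Hence $\ep_n\ge c\min\{1,(T\ep_n)^{-1}\}$, which gives the lower bound.

(ii) Let $p_n(K)$ be the proportion in \eqref{cons}. Then
\[
p_n(K)\min_lg_l(K\ep_n)\le\ep_n\le Cp_n(K)+\max_lg_l(K\ep_n).
\]
The first inequality shows that $\ep_n\to0$ implies \eqref{cons}. Conversely, suppose that \eqref{cons} holds and that $\ep_n\ge\delta>0$ along a subsequence. The second inequality gives $\delta\le\max_lg_l(K\delta)$ for every $K$, which is impossible.

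(iii) Let $\Psi(x)=x^{-1}\sum_ig_{\psi(i)}(x|I_i|)$. Then $\Psi(b_n)=1$, $x\Psi(x)$ is nonincreasing, and $x^2\Psi(x)$ is nondecreasing. Hence
\[
\Psi(M/\sqrt T)=\frac{\sqrt T}M\sum_ig_{\psi(i)}\big(\sqrt T|I_i|/\bar h\big)
\]
lies between $\sqrt T\ep_n$ and its square. It is at least $cm_n$, and it is at most $Cm_n$ if $E|Z_1|^4<\infty$. Suppose now that $\int z_l^4\mu(dz)=\infty$ for some $l$. By (H3), at least $cM$ intervals of component $l$ have length at most $C\bar h$. Therefore $\Psi(M/\sqrt T)\ge c\sqrt Tg_l(C\sqrt T)\to\infty$.

(iv) Put $v_k=\sum_{i>k}|I_{(i)}|^{-1}$. Then
\begin{equation}\label{kfun}
b_n\asymp\sum_i\min\{1,(b_n|I_i|)^{-1}\}=\min_k(k+v_k/b_n).
\end{equation}
For every $k$, this gives $b_n\le C(k+\sqrt{v_k})$. For a minimizing $k$, it gives $k\le Cb_n$ and $v_k\le Cb_n^2$. This proves \eqref{explicit}.

Choose $x_0>0$ such that $\int z_l^21\{z_l^2>x_0\}\mu(dz)>0$ for all $l$. Then (L) with $\delta=x_0/K$ implies \eqref{count}. Conversely, under \eqref{count}, the intervals with $b_n|I_i|\le K$ contribute $o(1)$ to the expression in (L). By \eqref{kfun}, for $K\ge1$ the other intervals contribute at most
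\[
\frac1{b_n}\sum_{b_n|I_i|>K}\frac1{\delta b_n|I_i|}\int_{|z|^2>\delta K}|z|^4\mu(dz)\le\frac C\delta\int_{|z|^2>\delta K}|z|^4\mu(dz).
\]
Letting $K\to\infty$ proves (L).
\end{proof}

\end{document}
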